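\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\Spec}{\opname{Spec}}
\newcommand{\len}{\opname{length}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\cc}{\mathcal C}
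\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\Dfl}{\mathcal D_{fl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\numberwithin{equation}{section}

\begin{document}

\title[Silting objects, simple-minded families and $t$-structures]
{Silting objects, simple-minded families and positive $t$-structures
for Noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Koenig--Yang correspondences are extended to module-finite algebras, and to
non-positive dg algebras with degreewise finitely generated cohomology, over an
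arbitrary commutative noetherian ring. The condition that a heart be a length
category is replaced by a positivity condition on the Euler form. The original
formulation, in terms of complexes of finite length, is shown to hold whenever
the perfect derived category is Krull--Schmidt. It holds for all algebras over a
given base ring if and only if that ring is a finite product of henselian local
rings. Two examples show that the hypotheses cannot be relaxed in the obvious
ways.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian ring and $\Lambda$ a Noether $R$-algebra,
that is, an $R$-algebra which is finitely generated as a module. When $R$ is a
field, Koenig and Yang \cite[Theorem 6.1]{KY} have matched the silting objects
and the bounded co-$t$-structures of $K^b(\proj\Lambda)$ with the simple-minded
collections and the bounded $t$-structures with length heart of
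$\cd^b(\mod\Lambda)$. Fushimi \cite{F2} has extended this to complete local $R$,
using the complexes with cohomology of finite length in place of
$\cd^b(\mod\Lambda)$. In this article all assumptions on $R$ are removed. Thus
integral group rings, orders, and non-commutative resolutions of affine
varieties are included.

We work with a dg $R$-algebra $A$ such that each $H^i(A)$ is finitely generated
over $R$ and $H^i(A)=0$ for $i>0$, and we call it a \emph{Noether dg
$R$-algebra}. For $A=\Lambda$ the categories $\per(A)$ and $\cd^b(A)$ below are
$K^b(\proj\Lambda)$ and $\cd^b(\mod\Lambda)$. Two of the four concepts have to
be adjusted.
\begin{itemize}
\item[--] A simple-minded collection becomes a \emph{simple-minded family}. This
consists of one collection for each prime ideal of $R$, subject to the vanishing
of certain negative extensions between different primes.
\item[--] In positive dimension, hearts in $\cd^b(A)$ need not be length
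categories. A bounded $t$-structure is called \emph{positive} if there is a
perfect object $P$ such that the Euler form $\chi(P_\fp,Y_\fp)$ is positive for
each $Y$ in the heart and each minimal prime $\fp$ of the support of $Y$.
Positive families are defined in the same way.
\end{itemize}
Over a field, positive families are just simple-minded collections, and a
bounded $t$-structure is positive if and only if it has length heart. So the
following result contains the theorem of Koenig and Yang.

\begin{theorem*}[\bf\ref{t:main}]
Let $R$ be any commutative noetherian ring and $A$ a Noether dg $R$-algebra. The
following four sets are in bijection:
\begin{itemize}
\item[(1)] silting objects of $\per(A)$, up to equivalence,
\item[(2)] positive simple-minded families for $A$, up to isomorphism,
\item[(3)] positive bounded $t$-structures on $\cd^b(A)$,
\item[(4)] bounded co-$t$-structures on $\per(A)$.
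\end{itemize}
\end{theorem*}

The ring $R$ may have infinite Krull dimension. It need not be excellent or have
a dualising complex, and $\Lambda$ need not be flat over it. The heart in (3) is
not assumed to be noetherian or to have any projective object; the theorem shows
that it is the module category of a Noether algebra. The bijections are
isomorphisms of partially ordered sets and they turn mutation into tilting
(Section~\ref{s:mutation}).

Positivity is a global condition, and this is unavoidable: in
Section~\ref{ss:ex1} we give a $t$-structure over $R=\Z$ which comes from a
silting object Zariski locally, but not globally.

The second result tells when closed points suffice, with no compatibility or
positivity condition. Let $\Dfl(A)$ be the category of objects whose total
cohomology has finite length.

\begin{theorem*}[\bf\ref{t:KS}]
\begin{itemize}
\item[(a)] If $\per(A)$ is Krull--Schmidt, then the four sets are also in
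bijection with the simple-minded collections in $\Dfl(A)$ and with the bounded
$t$-structures on $\Dfl(A)$ with length heart.
\item[(b)] This conclusion holds for all Noether (dg) $R$-algebras if and only
if $R$ is a finite product of henselian local rings.
\end{itemize}
\end{theorem*}

In (a) it is not enough that $A$ be semiperfect, even over a discrete valuation
ring (Section~\ref{ss:ex2}).

We close the introduction with an account of earlier work. The bijection between
(1) and (4) is known in any triangulated category \cite{AI,Bo,MSSS}. The theorem
of Koenig and Yang has been carried over to proper non-positive dg algebras by Su
and Yang \cite{SY} and by Zhang \cite{Z}, and to locally finite ones by Fushimi
\cite{F1}; the homologically smooth case is due to Keller and Nicol\'as, see
\cite{KY}. Hu and Liu \cite{HL} treat certain compactly generated categories
over a field. The closest result is Fushimi's theorem for complete local base
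rings \cite{F2}, which is our local input (Theorem~\ref{t:local}). He also
allows the base to be a complete local dg ring, a direction not pursued here.
Lifting of tilting and silting complexes has been studied by Rickard \cite{R1},
Eisele \cite{E}, Gnedin \cite{Gn} and Fushimi \cite{F2}. Families indexed by
prime ideals are used by Iyama and Kimura \cite{IK} to describe torsion classes
over Noether algebras, and by Hrbek, Hu and Zhu \cite{HHZ} to glue compactly
generated $t$-structures over commutative rings. The idea of gluing projective
objects after adjusting their classes in $K_0$ and passing to multiples is
borrowed from Gabber's work on Azumaya algebras \cite{Ga}.

\section{Notations and preliminaries}

\subsection{Notations}
Throughout, $R$ is a commutative noetherian ring. For a prime $\fp$, the
completion of $R_\fp$ is $\hR_\fp$ and the residue field is $k(\fp)$. The letters
$S$ and $T$, when used for rings, denote commutative noetherian $R$-algebras.
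Modules are right modules, $\Sigma$ is the suspension, and $\add$ and $\thick$
denote additive and thick closure.

We fix a Noether dg $R$-algebra $A$. Passing to a quasi-isomorphic dg algebra, we
assume that each $A^i$ is a free $R$-module and that $A^i=0$ for $i>0$. Then
$A_S=A\ten_RS$ is a Noether dg $S$-algebra, so whatever is proved for $(R,A)$
applies to $(S,A_S)$. Objects of $\cd(A_S)$ are said to be objects \emph{over}
$S$. We write $Y_S=Y\lten_RS$ and $Y_\fp=Y_{R_\fp}$. Base change is left adjoint
to restriction of scalars.

\subsection{Derived categories}\label{ss:derived}
For the basic theory see \cite{Ke}. Let $\cd^-(A)\subseteq\cd(A)$ consist of the
objects whose cohomology is bounded above and finitely generated in each degree.
Let $\cd^b(A)$, respectively $\Dfl(A)$, consist of those whose total cohomology
is finitely generated, respectively of finite length. Let $\per(A)=\thick(A)$.

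An object $Y$ of $\cd^-(A)$ has a semi-free resolution with underlying graded
module $V\ten_RA$, where $V$ is bounded above and free of finite rank in each
degree. Hence $\Hom(Y,?)$ commutes with coproducts of uniformly bounded below
objects, and for $Z\in\cd^b(A)$ the module $\Hom(Y,Z)$ is finitely generated and
commutes with flat base change. For $Q\in\per(A)$ the complex $\RHom(Q,Y)$ lies
in $\cd^-(R)$, and for every $S$
\begin{equation}\label{eq:bc}
\RHom(Q,Y)\lten_RS\cong\RHom(Q_S,Y_S).
\end{equation}
By Nakayama's lemma, a complex $F\in\cd^-(R)$ has no cohomology in degrees $>c$
if and only if this is true of $F_{k(\fm)}$ for all maximal ideals $\fm$. Base
change and restriction are quasi-inverse equivalences between $\Dfl(A_\fp)$ and
$\Dfl(A_{\hR_\fp})$, and we identify these categories.

Let $S$ be a localisation of $R$. Clearing denominators shows that the essential
images of $\cd^b(A)\to\cd^b(A_S)$ and of $\per(A)\to\per(A_S)$ are triangulated
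subcategories. The first contains $\mod H^0(A_S)$, so it is all of $\cd^b(A_S)$.
The second is dense. By Thomason's classification of dense subcategories
\cite[Theorem 2.1]{Th}, it consists of the objects whose class lies in the image
of $K_0(\per A)\to K_0(\per A_S)$.

For $Q\in\per(A)$ and $Y\in\Dfl(A)$ the \emph{Euler form} is
\[\chi(Q,Y)=\sum_i(-1)^i\len_R\Hom(Q,\Sigma^iY).\]
It depends only on the classes $[Q]$ and $[Y]$ in the Grothendieck groups.

\section{The four concepts}

\subsection{Silting objects}\label{ss:silting}
For $M\in\per(A)$ put
\begin{align*}
\cu_M&=\{Y\in\cd(A)\mid\Hom(M,\Sigma^iY)=0\text{ for }i>0\},\\
\cv_M&=\{Y\in\cd(A)\mid\Hom(M,\Sigma^iY)=0\text{ for }i<0\}.
\end{align*}
The object $M$ is \emph{silting} if $M\in\cu_M$ and $\thick(M)=\per(A)$. Two
silting objects are \emph{equivalent}, written $M\sim N$, if $\add M=\add N$.
Let $M$ and $N$ be silting and $\Gamma=\End(M)$. We use the following standard
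facts, see \cite{AI,Ke} and \cite[Sections 4.1 and 5.1]{KY}.
\begin{itemize}
\item[$\cdot$] $(\cu_M,\cv_M)$ is a $t$-structure on $\cd(A)$, and $\Hom(M,?)$
identifies its heart with $\Mod\Gamma$. We write $H^i_M$ for its cohomology
functors. It restricts to $\cd^-(A)$, and to bounded $t$-structures on
$\cd^b(A)$ and $\Dfl(A)$. The heart in $\cd^b(A)$ is denoted by $\ch_M$ and
identified with $\mod\Gamma$.
\item[$\cdot$] $\Sigma^c\cu_N\subseteq\cu_M$ for large $c$. Moreover $N\in\cu_M$
if and only if $\cu_N\subseteq\cu_M$. In this case one writes $M\geq N$; this is
a partial order on equivalence classes.
\item[$\cdot$] The split Grothendieck group of $\add M$ maps isomorphically onto
$K_0(\per A)$ \cite[Theorem 5.3.1]{Bo}.
\end{itemize}
By \eqref{eq:bc}, $M_S$ is silting with endomorphism ring $\Gamma\ten_RS$, and
base change takes $\cu_M$ into $\cu_{M_S}$. If $S$ is flat, then base change
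induces the functor $?\ten_RS$ on the hearts. If $S=R/\fa$, then restriction of
scalars induces the inclusion $\mod\Gamma/\fa\Gamma\subseteq\mod\Gamma$.

Let $\cx_\fp(M)$ be a set of representatives of the simple objects of
$\ch_{M_\fp}$.

\begin{lemma}\label{l:detect}
Let $M$ be silting.
\begin{itemize}
\item[(a)] $Y\in\cd^-(A)$ lies in $\cu_M$ if and only if
$\Hom(Y_\fp,\Sigma^iX)=0$ for all $i<0$, all maximal ideals $\fp$ and all
$X\in\cx_\fp(M)$.
\item[(b)] $Y\in\cd^b(A)$ lies in $\cv_M$ if and only if
$\Hom(X,\Sigma^iY_\fp)=0$ for all $i<0$, all primes $\fp$ and all
$X\in\cx_\fp(M)$.
\end{itemize}
In particular, the $\cx_\fp(M)$ with $\fp$ maximal determine $M$ up to
equivalence.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. They are sufficient because the highest
non-zero $H_M^i(Y)$ has a simple quotient, while the lowest one has a simple
submodule after localising at a minimal prime of its support.
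\end{proof}

\subsection{Simple-minded families}
A \emph{simple-minded collection} in a triangulated category is a finite set of
objects $X_1,\ldots,X_r$ which generates it as a thick subcategory, such that
each $\End(X_j)$ is a division ring, $\Hom(X_j,X_l)=0$ for $j\neq l$, and
$\Hom(X_j,\Sigma^iX_l)=0$ for $i<0$. These are precisely the sets of simple
objects of bounded $t$-structures whose heart is a length category with finitely
many simple objects; the aisle is the extension closure of the $\Sigma^iX_j$,
$i\geq0$. See \cite{AN} and \cite[Section 2.1]{F1}.

\begin{definition}\label{d:family}
A \emph{simple-minded family} for $A$ assigns to each $\fp\in\Spec R$ a
simple-minded collection $\cx_\fp$ in $\Dfl(A_\fp)$, in such a way that each
$X\in\cx_\fp$ has a \emph{lattice}. By this we mean an object $Y\in\cd^b(A)$ with
$Y_\fp\cong X$ and
\[\Hom(Y_\fq,\Sigma^iX')=0=\Hom(X',\Sigma^iY_\fq)
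\quad\text{for all }i<0,\ \fq\supseteq\fp,\ X'\in\cx_\fq.\]
The family is \emph{positive} if there is $P\in\per(A)$ with $\chi(P_\fp,X)>0$
for all $\fp$ and all $X\in\cx_\fp$.
\end{definition}
Neither the lattices nor $P$ are part of the data.

\subsection{$t$-structures}
\begin{definition}
A bounded $t$-structure on $\cd^b(A)$ is \emph{positive} if there is
$P\in\per(A)$ such that $\chi(P_\fp,Y_\fp)>0$ whenever $Y$ lies in the heart and
$\fp$ is a minimal prime of the support of $H^*(Y)$.
\end{definition}
The condition on $\fp$ says that $Y_\fp$ is a non-zero object of $\Dfl(A_\fp)$.
Suppose that $R$ is a field. Then $\chi(P,Y)$ bounds the length of $Y$, so a
positive $t$-structure has length heart. Conversely, for a length heart one can
take for $P$ the silting object given by Theorem~\ref{t:local}.

\subsection{Co-$t$-structures}\label{ss:cot}
We use the conventions of \cite[Section 3.4]{KY}. In any triangulated category,
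taking the co-heart is a bijection from bounded co-$t$-structures to silting
subcategories \cite[Corollary 5.8]{MSSS}. As $\per(A)$ has a silting object, each
of its silting subcategories is of the form $\add M$ \cite[Proposition
2.20]{AI}. The corresponding co-$t$-structure $(\cc_{\geq0},\cc_{\leq0})$ has
$\cc_{\leq0}=\cu_M\cap\per(A)$.

\section{Silting objects and change of rings}

This section provides the tools for Section~\ref{ss:construct}.

\subsection{Fibres}

\begin{lemma}\label{l:generate}
Let $M\in\per(A)$ satisfy $M\in\cu_M$. Suppose there is $c$ such that $H^i(Y)=0$
for all $i>c$ and $Y\in\cu_M\cap\per(A)$. Then $M$ is silting.
\end{lemma}
\begin{proof}
Choose $n$ with $Y_0=\Sigma^nA\in\cu_M$. Form triangles $Y_{j+1}\to M_j\to
Y_j\to\Sigma Y_{j+1}$ in which $M_j\to Y_j$ is a right $\add M$-approximation.
Then all $Y_j$ lie in $\cu_M\cap\per(A)$. So the composite $Y_0\to\Sigma^jY_j$
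vanishes for $j>n+c$. Its cone lies in $\thick(M)$, and hence so does $Y_0$.
\end{proof}

\begin{lemma}\label{l:fibre}
\begin{itemize}
\item[(a)] $M\in\per(A)$ is silting if and only if $M_{k(\fm)}$ is silting for
each maximal ideal $\fm$.
\item[(b)] Silting objects $M$ and $N$ are equivalent if and only if
$M_{k(\fm)}\sim N_{k(\fm)}$ for each maximal ideal $\fm$. Here $k(\fm)$ may be
replaced by any extension field.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:bc} and Nakayama's lemma, the condition $Y\in\cu_M$ for
$Y\in\cd^-(A)$ can be tested over the fields $k(\fm)$ or over extensions of them.
This proves (b). Suppose that all $M_{k(\fm)}$ are silting. Then $M\in\cu_M$. For
each $\fm$, the objects of $\cu_{M_{k(\fm)}}$ have uniformly bounded above
cohomology, so the same holds for the perfect objects in $\cu_{M_\fm}$. By
Lemma~\ref{l:generate}, $M_\fm$ is silting. Thus $\RHom(M,Y)=0$ implies $Y_\fm=0$
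for all $\fm$. So $M$ is a compact generator of $\cd(A)$, which means
$\thick(M)=\per(A)$.
\end{proof}

\subsection{Complete local rings}

\begin{theorem}[Fushimi \cite{F2}]\label{t:local}
Let $(R,\fm,k)$ be complete local. Then $M\mapsto\cx_\fm(M)$ is a bijection from
equivalence classes of silting objects to isomorphism classes of simple-minded
collections in $\Dfl(A)$.
\end{theorem}

To keep the article self-contained we add a proof. It uses Rickard's construction
\cite{R2}, as in \cite[Section 5.6]{KY}.

\begin{proof}
Injectivity is part of Lemma~\ref{l:detect}. Let $X_1,\ldots,X_r$ be a
simple-minded collection and $W_0=\bigoplus X_j$. Given $W_n$, choose an
$\End(X_j)$-basis of $\Hom(\Sigma^iX_j,W_n)$ for all $j$ and all $i<0$. Let
$W_{n+1}$ be the cone of the resulting map from a coproduct of objects
$\Sigma^iX_j$ to $W_n$. The induced map
$\Hom(\Sigma^iX_j,W_n)\to\Hom(\Sigma^iX_j,W_{n+1})$ is zero for $i<0$ and
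bijective for $i\geq0$. The $W_n$ are uniformly bounded below with $\fm$-torsion
cohomology. So their homotopy colimit $W$ is bounded below with $\fm$-torsion
cohomology, and $\RHom(X_j,W)$ is $\End(X_j)$ in degree $0$. In particular, for
$Z=H^0(A)/\rad H^0(A)$ the module $\bigoplus_i\Hom(Z,\Sigma^iW)$ has finite
length $\ell(W)$.

Let $\mathrm D$ be the Matlis duality and $\nu=\mathrm D\RHom(?,A)$. Then
$\Hom(Y,\nu Q)\cong\mathrm D\Hom(Q,Y)$ for perfect $Q$. As $R$ is complete, $\nu$
is an equivalence $\per(A)\to\thick(\mathrm DA)$. If $H^a(W)$ is the lowest
non-zero cohomology of $W$, then its socle is essential and of finite length. Its
injective envelope is therefore induced by a map $\Sigma^aW\to\nu Q$ with
$Q\in\add A$. The cone of this map is again bounded below with $\fm$-torsion
cohomology, and has smaller $\ell$. By induction $W\in\thick(\mathrm DA)$, so
$W\cong\nu M$ with $M$ perfect.

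By duality, each $\RHom(M,X_j)$ is non-zero and concentrated in degree $0$. Hence
$W_n\in\cv_M$ for all $n$, so $W\in\cv_M$, which means $M\in\cu_M$. It also
follows that $\cu_M\cap\Dfl(A)$ is the aisle defined by the $X_j$. Its objects
have no cohomology above some degree $c$. If $Y\in\cu_M\cap\per(A)$, then the
standard truncations $\tau_{\geq-n}(Y\lten_Rk)$ lie in this aisle for large $n$,
so $H^i(Y)=0$ for $i>c$. By Lemma~\ref{l:generate}, $M$ is silting, and its
simple objects are the $X_j$.
\end{proof}

\subsection{Lifting}
The next proof is the usual obstruction argument, compare \cite{R1}.

\begin{lemma}\label{l:lift}
Let $R$ be $x$-adically complete for some $x\in R$. Every silting object $N$ over
$R/x$ is isomorphic to $M_{R/x}$ for a silting object $M$ over $R$.
\end{lemma}
\begin{proof}
Put $A_n=A/x^nA$ and write $N=(V\ten_RA_1,d_1)$ with $V$ as in
Section~\ref{ss:derived}. Suppose that $d_1$ has been lifted to a differential
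$d_n$ on $V\ten_RA_n$. Lift its values on a basis of $V$ and extend by the
Leibniz rule to a map $d$ on $V\ten_RA_{n+1}$. With $I=x^nR/x^{n+1}R$, the map
$d^2$ is a $2$-cocycle in the complex of $A_1$-linear maps from $N$ to
$N\ten_{R/x}I$. This complex represents $\RHom(N,N)\lten_{R/x}I$, which has no
positive cohomology. So $d^2$ is the coboundary of some $h$, and $d_{n+1}=d-h$ is
a differential lifting $d_n$.

In the limit we get a semi-free dg module $V\ten_R\widetilde A$ over
$\widetilde A=\varprojlim A_n$. The map $A\to\widetilde A$ is a
quasi-isomorphism, because $A$ is homotopy equivalent to a complex of finitely
generated free $R$-modules. So we obtain $M\in\cd^-(A)$ with $M_{R/x}\cong N$.

We show that $M$ is perfect. Since $N$ is perfect, adjunction gives $c$ such that
$\Hom(M,\Sigma^iZ)=0$ for all $i>c$ and all $Z\in\mod H^0(A)$ killed by $x$. If
$x$ is injective on $Z$, then for $i>c$ it is therefore surjective on the
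finitely generated module $\Hom(M,\Sigma^iZ)$, and this module vanishes too. By
d\'evissage the vanishing holds for all $Z\in\mod H^0(A)$. Writing an object as
the homotopy limit of its standard truncations, we get $\Hom(M,Z)=0$ for all
$Z\in\cd^-(A)$ with cohomology in degrees $\leq-c-2$. A semi-free resolution
yields a triangle $Q\to M\to Z\to\Sigma Q$ with such a $Z$ and with $Q$ perfect.
Hence $M$ is a summand of $Q$. Finally, $M$ is silting by Lemma~\ref{l:fibre}, as
all maximal ideals contain $x$.
\end{proof}

\subsection{Comparing two silting objects}
In this subsection $R$ is local with residue field $k$, and $M$ and $N$ are
silting.

\begin{lemma}\label{l:compare}
Suppose that every simple object $X$ of $\ch_N$ lies in $\cu_M$. Then $M\geq N$.
If in addition $\Hom(M,X)\neq0$ for all these $X$, then $M\sim N$.
\end{lemma}
\begin{proof}
The object $N\lten_Rk$ lies in $\cu_N$ and all its $H^i_N$ have finite length. As
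$\Sigma^c\cu_N\subseteq\cu_M$ for large $c$, it lies in $\cu_M$. Nakayama's lemma
gives $N\in\cu_M$.

Suppose that $M\notin\cu_N$, and let $d>0$ be maximal with $H^d_N(M)\neq0$. A
simple quotient $X$ of $H^d_N(M)$ gives a triangle $F\to\Sigma^dM\to X\to\Sigma
F$ with $F\in\cu_N\subseteq\cu_M$. Since $\Hom(M,\Sigma^dM)=0=\Hom(M,\Sigma F)$,
we get $\Hom(M,X)=0$. So the additional assumption forces $N\geq M$.
\end{proof}

\begin{lemma}\label{l:azumaya}
Let $J\subseteq\rad\End(N)$ be an ideal such that $L=\End(N)/J$ is an Azumaya
algebra over its centre $C$. View $L$ as an object of $\ch_N$ and suppose that
$L\in\cu_M$. Then $M\sim N$ in each of the following cases.
\begin{itemize}
\item[(a)] $L$ is free over $R/\fa$ for some ideal $\fa$, and $M_\fr\sim N_\fr$
for all primes $\fr$ minimal over $\fa$.
\item[(b)] $L$ has finite length, $\Hom(M,\Sigma^iL)=0$ for $i<-1$, and
$[M]=[N]$.
\end{itemize}
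\end{lemma}
\begin{proof}
For $Z\in\mod L$ and $i>0$, an exact sequence $0\to Z'\to L^n\to Z\to0$ embeds
$\Hom(M,\Sigma^iZ)$ into $\Hom(M,\Sigma^{i+1}Z')$. These groups vanish for large
$i$, uniformly in $Z$. Hence $\mod L\subseteq\cu_M$, and $\Hom(M,?)$ is right
exact on $\mod L$.

The ring $C$ acts on the object $L$, so $E=\Hom(M,L)$ is a finitely generated
$C$-module. A simple object $X$ of $\ch_N$ is a module over $L/\fn L$ for some
maximal ideal $\fn$ of $C$. This algebra is simple artinian, so as a module it is
a power of $X$. By right exactness, $\Hom(M,L/\fn L)=E/\fn E$. In view of
Lemma~\ref{l:compare} it remains to show that the support of $E$ is $\Spec C$.

(a) Let $z\in C$ annihilate $E$. For $\fr$ minimal over $\fa$ the functor
$\Hom(M_\fr,?)$ is faithful on $\ch_{N_\fr}$, so $z$ vanishes in $L_\fr$. Thus
the coordinates of $z$ in an $R/\fa$-basis of $L$ are nilpotent, and so is $z$.

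(b) The ring $C$ is artinian. For each primitive idempotent $e\in C$, the complex
$\RHom(M,eL)$ is concentrated in degrees $-1$ and $0$. Therefore
\[\len(eE)\geq\chi(M,eL)=\chi(N,eL)=\len(eL)>0.\qedhere\]
\end{proof}

\subsection{Classes in the Grothendieck group}
Now $R$ is arbitrary again. The following lemma stands in for Serre's splitting
theorem and Bass' cancellation theorem. Since we may pass to multiples, no bound
on the dimension is needed.

\begin{lemma}\label{l:K0}
Let $M$ be silting.
\begin{itemize}
\item[(a)] If $P\in\per(A)$ satisfies $\chi(P,X)>0$ for all simple objects $X$ of
$\ch_M$, then $n[P]=[M']$ for some $n\geq1$ and some $M'\sim M$.
\item[(b)] If $N\sim M$ and $[N]=[M]$, then $N^n\cong M^n$ for some $n\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Identify $\add M$ with $\proj\Gamma$, where $\Gamma=\End(M)$, and write
$[P]=[F]-[G]$ with $F,G\in\proj\Gamma$. The assumption says that every simple
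module occurs more often in the top of $F$ than in the top of $G$. Let $a\geq1$
be such that $G$ is generated over $R$ by $a$ elements. Then the multiplicities
in the top of $G$ are at most $a$. So every simple module occurs at least as
often in the top of $F^a$ as in that of $G^{a+1}$. Hence for each maximal ideal
$\fm$ there is a map $F^a\to G^{a+1}$ which is surjective modulo $\fm$, and its
cokernel is killed by an element outside $\fm$. We obtain maps
$\varphi_0,\ldots,\varphi_s\colon F^a\to G^{a+1}$, with $s\geq1$, and generators
$f_0,\ldots,f_s$ of the unit ideal such that $f_i$ kills the cokernel of
$\varphi_i$. Consider
\[\Phi\colon(F^a)^{as+s}\longrightarrow(G^{a+1})^{as},\qquad
(y_j)_j\longmapsto\Bigl(\sum_{i=0}^sf_i\varphi_i(y_{j+i})\Bigr)_{1\leq j\leq as}.\]
Given $\fm$, let $i$ be minimal with $f_i\notin\fm$. Modulo $\fm$, the
restriction of $\Phi$ to the coordinates $y_{1+i},\ldots,y_{as+i}$ is triangular
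with surjective diagonal entries $f_i\varphi_i$. So $\Phi$ is surjective. With
$n=as(a+1)$ this gives $F^n\cong G^n\oplus M'$. Every simple module is a quotient
of $M'$, so $M'$ is a progenerator, and $[M']=n[P]$.

(b) There is $G\in\add M$ with $M\oplus G\cong N\oplus G$. Choose $r\geq1$ such
that $G$ is a summand of both $M^r$ and $N^r$. Then $M^{r+1}\cong M^r\oplus N$,
and by iteration $M^{2r}\cong M^r\oplus N^r$. By symmetry this is also $N^{2r}$.
\end{proof}

\subsection{Gluing}
We need a simple case of formal gluing, compare \cite{BL}.

\begin{lemma}\label{l:glue}
Let $x\in R$ and let $\hR$ be the $x$-adic completion. Suppose that
$N\in\per(A_{\hR})$ and $Q\in\per(A)$ become isomorphic over $\hR[1/x]$. Then
there is $M\in\per(A)$ with $M_{\hR}\cong N$ and $M_{R[1/x]}\cong Q_{R[1/x]}$.
\end{lemma}
\begin{proof}
Let $\ct$ be the thick subcategory generated by the cones $K_n$ of $x^n\colon
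A\to A$. For $W\in\ct$ and $Y\in\per(A)$ the module $\Hom(W,Y)$ is killed by a
power of $x$, so it equals $\Hom(W_{\hR},Y_{\hR})$. Hence base change is an
equivalence from $\ct$ to the thick subcategory generated by the $(K_n)_{\hR}$.

Clearing denominators gives a triangle $Q_{\hR}\to N\to W'\to\Sigma Q_{\hR}$ in
which some $x^n$ kills the identity of $W'$. So $W'$ is a summand of the cone of
$x^n\colon W'\to W'$, which lies in $\thick((K_n)_{\hR})$. Thus $W'\cong W_{\hR}$
with $W\in\ct$, and the last map of the triangle comes from a map $W\to\Sigma Q$.
Complete it to a triangle $Q\to M\to W\to\Sigma Q$.
\end{proof}

\section{The maps}

As in \cite{KY}, $\phi_{ji}$ denotes a map from the set $(i)$ to the set $(j)$ in
the list of the introduction. The bijections $\phi_{41}$ and $\phi_{14}$ were
recalled in Section~\ref{ss:cot}. Here we construct $\phi_{31}$, $\phi_{23}$ and
$\phi_{12}$.

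\subsection{From silting objects to $t$-structures}
For a silting object $M$, let $\phi_{31}(M)$ be the restriction of
$(\cu_M,\cv_M)$ to $\cd^b(A)$. It is positive with $P=M$, since for $Y\in\ch_M$
the number $\chi(M_\fp,Y_\fp)$ is the length of $\Hom(M,Y)_\fp$.

\subsection{From $t$-structures to simple-minded families}\label{ss:t-to-smc}
Let $t$ be a bounded $t$-structure on $\cd^b(A)$ with heart $\ch$, which is
positive with respect to $P$. The functor $\cd^b(A)\to\cd^b(A_\fp)$ is
essentially surjective and localises morphism spaces. So the essential images of
the aisle and the co-aisle form a bounded $t$-structure $t_\fp$, whose heart is
the essential image of $\ch$. An object of $\cd^b(A_\fp)$ lies in $\Dfl(A_\fp)$
if and only if its identity is killed by a power of $\fp$. Truncation functors
are $R$-linear, so $t_\fp$ restricts to $\Dfl(A_\fp)$.

On the heart of this restriction, $\chi(P_\fp,?)$ is additive, and it is positive
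on non-zero objects. So the heart is a length category. It has finitely many
simple objects, because $K_0(\Dfl(A_\fp))$ has finite rank. They form a
simple-minded collection $\cx_\fp$. Any $Y\in\ch$ with $Y_\fp\cong X$ is a
lattice for $X\in\cx_\fp$, since $Y_\fq$ and $\cx_\fq$ lie in the heart of
$t_\fq$. Thus
\[\phi_{23}(t)=(\cx_\fp)_\fp\]
is a positive simple-minded family. By construction,
$\phi_{23}\phi_{31}(M)=(\cx_\fp(M))_\fp$.

\subsection{From simple-minded families to silting objects}\label{ss:construct}
Fix a simple-minded family $(\cx_\fp)_\fp$ which is positive with respect to $P$.
Theorem~\ref{t:local} gives a silting object $M^\fp$ over $\hR_\fp$ with simple
objects $\cx_\fp$. Its indecomposable summands form a basis of the Grothendieck
group which is dual to $\cx_\fp$ under $\chi$, up to positive factors. So the
coordinates of $[P_{\hR_\fp}]$ in this basis are positive. We choose the
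multiplicities in $M^\fp$ such that
\begin{equation}\label{eq:class}
[M^\fp]=[P_{\hR_\fp}].
\end{equation}
Let $Y^\fp$ be the direct sum of chosen lattices of the objects of $\cx_\fp$. By
Lemma~\ref{l:detect} (a),
\begin{equation}\label{eq:lattice}
(Y^\fp)_{\hR_\fq}\in\cu_{M^\fq}\qquad\text{for all }\fq\supseteq\fp.
\end{equation}

Let $N$ be a silting object over an $R$-algebra $S$, and let $\fr\in\Spec S$ lie
over $\fp\in\Spec R$. We say that $N$ is \emph{adapted at} $\fr$ if
$N_{k(\fr)}\sim(M^\fp)_{k(\fr)}$, and \emph{adapted} if this holds for all $\fr$.
Lemma~\ref{l:fibre} (b) has two consequences.
\begin{itemize}
\item[(A1)] If $S\to S'$ is a map of $R$-algebras and $\fr'\in\Spec S'$ lies over
$\fr$, then $N_{S'}$ is adapted at $\fr'$ if and only if $N$ is adapted at $\fr$.
\item[(A2)] $N$ is adapted at $\fr$ if and only if $N$ and $M^\fp$ become
equivalent over $\hS_\fr$.
\end{itemize}
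As $\Spec\hS_\fr\to\Spec S_\fr$ is surjective, these imply:
\begin{itemize}
\item[(A3)] Let $N$ be adapted at $\fr$, and let $\fr_0\subseteq\fr$ lie over
$\fp_0\subseteq\fp$. If $M^\fp$ is adapted at all primes of $\hR_\fp$ over
$\fp_0$, then $N$ is adapted at $\fr_0$.
\end{itemize}
Our aim is an adapted silting object over $R$. We first show that the objects
$M^\fq$ agree with each other. This is where positivity upgrades the vanishing
conditions of Definition~\ref{d:family} to equivalences.

\begin{proposition}\label{p:special}
Each $M^\fq$ is adapted. Consequently, a silting object over any $S$ which is
adapted at all maximal ideals is adapted.
\end{proposition}
\begin{proof}
The second statement follows from the first and (A3). Put $T=\hR_\fq$, with
maximal ideal $\fn=\fq T$ and residue field $k$, and put $M=M^\fq$. Let
$\fp'\in\Spec T$ lie over $\fp\subseteq\fq$. We show that $M$ is adapted at
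$\fp'$ by induction on $h=\dim R_\fq/\fp R_\fq$, for all pairs $\fp\subseteq\fq$
at once. If $h=0$, then $\fp'=\fn$ and there is nothing to prove. Let $h>0$ and
choose $x\in\fq\setminus\fp$.

\emph{Case 1: $\dim T/\fp'\geq2$.} Let $\fr'$ be a prime minimal over $\fp'+xT$.
Then $\fr'\neq\fn$ by the principal ideal theorem, so its contraction $\fr$
satisfies $\fp\subsetneq\fr\subsetneq\fq$. By induction, $M$ is adapted at $\fr'$
and $M^\fr$ is adapted at all primes over $\fp$. Now apply (A3).

\smallskip
From now on $\dim T/\fp'=1$. Let $T'$ be the completion of $T_{\fp'}$. The local
map $\hR_\fp\to T'$ is flat. Put $N=(M^\fp)_{T'}$. By (A2) we have to show
$M_{T'}\sim N$. Let $\Gamma=\End(M^\fp)$ and
\[L=(\Gamma/\rad\Gamma)\ten_{\hR_\fp}T'=(\Gamma/\rad\Gamma)\ten_{k(\fp)}T'/\fp T'.\]
This is the quotient of $\End(N)$ by an ideal contained in the radical. It is
free over $T'/\fp T'$, and it is Azumaya over its centre because
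$\Gamma/\rad\Gamma$ is. By flatness, the object $L$ of $\ch_N$ is the base change
of a direct sum of objects of $\cx_\fp$. So $L\in\add(Y^\fp)_{T'}$, and
\eqref{eq:lattice} gives $L\in\cu_{M_{T'}}$.

\emph{Case 2: $\fp'$ is not minimal over $\fp T$.} Let $\fr$ be a prime of $T'$
minimal over $\fp T'$. By going down, its contraction to $T$ is minimal over $\fp
T$. This contraction lies over $\fp$ and is strictly contained in $\fp'$, so
$M_{T'}$ is adapted at $\fr$ by Case 1 and (A1). The object $N$ is adapted at
$\fr$ too, since $\fr$ lies over the maximal ideal of $\hR_\fp$. By
Lemma~\ref{l:fibre} the two objects become equivalent over $T'_\fr$. So
Lemma~\ref{l:azumaya} (a) applies.

\emph{Case 3: $\fp'$ is minimal over $\fp T$.} Then $L$ has finite length. Put
$Y=(Y^\fp)_T$ and $F=\RHom(M,Y)\in\cd^b(T)$. We have
\[\Ext^i_T(k,F)=\Hom(M\lten_Tk,\Sigma^iY).\]
The object $M\lten_Tk$ lies in $\cu_M$, and each of its $H^j_M$ has a finite
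filtration by objects of $\cx_\fq$. Since $Y$ is bounded, the second vanishing
condition in Definition~\ref{d:family} gives $\Ext^i_T(k,F)=0$ for $i<0$.

We now argue as in Bass' lemma \cite[Lemma 3.1]{Ba}. The module $T/(\fp'+xT)$ has
finite length. Hence for $i<-1$ multiplication by $x$ is surjective on
$\Ext^i_T(T/\fp',F)$, and so this module vanishes. Localise at $\fp'$. The
cohomology of $F_{\fp'}$ has finite length, so its lowest non-zero cohomology
module has non-zero socle. It follows that $H^i(F_{\fp'})=0$ for $i<-1$.
Therefore $\Hom(M_{T'},\Sigma^iL)=0$ for $i<-1$. By \eqref{eq:class} we have
$[M_{T'}]=[P_{T'}]=[N]$. So Lemma~\ref{l:azumaya} (b) applies.
\end{proof}

Next we show that the family is generically given by a silting object.

\begin{proposition}\label{p:generic}
For each prime $\fp$ there are $f\in R\setminus\fp$ and an adapted silting object
over $(R/\fp)[1/f]$.
\end{proposition}
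\begin{proof}
Put $K=k(\fp)$ and $S=(R/\fp)[1/f]$. We will replace $f$ by multiples finitely
many times. By \eqref{eq:class} and Section~\ref{ss:derived} there is
$N\in\per(A_S)$ with $N_K\cong(M^\fp)_K$. The module
$\bigoplus_{i>0}\Hom(N,\Sigma^iN)$ is finitely generated and torsion. Moreover,
$A_K$ is a summand of $W_K$ for some $W\in\thick(N)$. So after changing $f$ the
object $N$ is silting. It is adapted at the zero ideal.

Let $\Gamma=\End(N)$. We may assume that $\Gamma$ is torsion-free over $S$. Then
$J=\Gamma\cap\rad(\Gamma\ten_SK)$ is nilpotent. For $L=\Gamma/J$, the algebra
$L\ten_SK$ is semisimple, hence Azumaya over its centre. After changing $f$, the
algebra $L$ is free over $S$ and Azumaya over its centre. View $L\in\ch_N$ as an
object over $R[1/f]$ by restriction. Its localisation at $\fp$ is a semisimple
object of $\ch_{M^\fp}$, so it lies in $\add(Y^\fp)_\fp$. Changing $f$ once more,
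we get $L\in\add(Y^\fp)_{R[1/f]}$.

Let $\fq\supseteq\fp$ be a prime with $f\notin\fq$, and let
$T=\hR_\fq/\fp\hR_\fq=S\ten_R\hR_\fq$. This ring is flat over $S$. The
restriction of $L\ten_ST\in\ch_{N_T}$ to $\hR_\fq$ lies in
$\add(Y^\fp)_{\hR_\fq}$. By \eqref{eq:lattice} and adjunction,
$L\ten_ST\in\cu_{(M^\fq)_T}$. The minimal primes of $T$ lie over $\fp$. At these
primes $N_T$ is adapted by (A1), and $(M^\fq)_T$ is adapted by
Proposition~\ref{p:special}. Lemma~\ref{l:fibre} and Lemma~\ref{l:azumaya} (a),
with $\fa=0$, give $N_T\sim(M^\fq)_T$. So $N$ is adapted at $\fq S$.
\end{proof}

\begin{proposition}\label{p:global}
There is an adapted silting object over $R$.
\end{proposition}
\begin{proof}
We show by noetherian induction that there is one over every quotient $S$ of $R$.
So let $S\neq0$ and assume this for all proper quotients of $S$.

There is $x\neq0$ in $S$ such that $S[1/x]$ has an adapted silting object $N'$.
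Indeed, if $S$ is not reduced, take $x$ nilpotent. If $S$ is reduced, take $x$ in
all minimal primes but one; then $S[1/x]$ is a localisation of some $R/\fp$, and
we multiply $x$ by the element $f$ of Proposition~\ref{p:generic}.

Let $\hS$ be the $x$-adic completion of $S$. By induction there is an adapted
silting object over $S/x$. By Lemma~\ref{l:lift} it lifts to a silting object $N$
over $\hS$. This is adapted at all maximal ideals, hence adapted by
Proposition~\ref{p:special}.

Let $X$ be a simple object of $\ch_N$. It is the restriction of an object
$X'\in\ch_{N_k}$, where $k$ is the residue field of a maximal ideal, lying over
$\fp\in\Spec R$, say. Since $N_k\sim(M^\fp)_k$, formula \eqref{eq:class} gives
\[\chi(P_{\hS},X)=\chi(P_k,X')=\chi((M^\fp)_k,X')>0.\]
The same argument applies to $N'$. By Lemma~\ref{l:K0} (a) we may replace $N$ and
$N'$ by equivalent objects such that $[N]=n[P_{\hS}]$ and $[N']=n[P_{S[1/x]}]$
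for one and the same $n\geq1$.

Over $\hS[1/x]$ the objects $N$ and $N'$ are both adapted, hence equivalent by
Lemma~\ref{l:fibre}, and they have the same class. By Lemma~\ref{l:K0} (b), after
replacing both by the same power we may assume that they are isomorphic there.
The class of $N'$ comes from $K_0(\per A_S)$, so $N'\cong Q_{S[1/x]}$ for some
$Q\in\per(A_S)$. Lemma~\ref{l:glue} gives $M\in\per(A_S)$ with $M_{\hS}\cong N$
and $M_{S[1/x]}\cong N'$. Every map from $S$ to one of its residue fields factors
through $\hS$ or through $S[1/x]$. So $M$ is silting by Lemma~\ref{l:fibre}, and
it is adapted.
\end{proof}

If $M$ is adapted over $R$, then $M_{\hR_\fp}\sim M^\fp$ by (A2). Thus
\begin{equation}\label{eq:inverse}
\cx_\fp(M)=\cx_\fp\qquad\text{for all }\fp.
\end{equation}
By Lemma~\ref{l:detect} this determines $M$ up to equivalence. We put
$\phi_{12}((\cx_\fp)_\fp)=M$.

\section{The correspondences are bijections}

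\subsection{Arbitrary base rings}

\begin{theorem}\label{t:main}
Let $R$ be a commutative noetherian ring and $A$ a Noether dg $R$-algebra. The
maps $\phi_{31}$, $\phi_{23}$, $\phi_{12}$ and $\phi_{41}$ are bijections between
\begin{itemize}
\item[(1)] silting objects of $\per(A)$, up to equivalence,
\item[(2)] positive simple-minded families for $A$, up to isomorphism,
\item[(3)] positive bounded $t$-structures on $\cd^b(A)$,
\item[(4)] bounded co-$t$-structures on $\per(A)$.
\end{itemize}
\end{theorem}
\begin{proof}
For $\phi_{41}$ see Section~\ref{ss:cot}. By \eqref{eq:inverse} and
Lemma~\ref{l:detect}, the maps $\phi_{23}\phi_{31}$ and $\phi_{12}$ are mutually
inverse. It remains to see that $\phi_{31}$ is surjective. Let
$t=(\cc^{\leq0},\cc^{\geq0})$ be positive and $M=\phi_{12}\phi_{23}(t)$. Then
$\cx_\fp(M)$ lies in the heart of $t_\fp$ for all $\fp$. Lemma~\ref{l:detect}
gives $\cc^{\leq0}\subseteq\cu_M$ and $\cc^{\geq0}\subseteq\cv_M$. These
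inclusions force $t=\phi_{31}(M)$.
\end{proof}

\begin{corollary}
Let a bounded $t$-structure on $\cd^b(A)$ be positive with respect to $P$. Then
its heart is equivalent to $\mod\Gamma$ for a Noether $R$-algebra $\Gamma$, and
some positive multiple of $[P]$ is the class of a silting object defining it.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:main} with Lemma~\ref{l:K0} (a).
\end{proof}

\subsection{The Krull--Schmidt case}

\begin{lemma}\label{l:summand}
Let $S$ be flat over $R$ and let $N\in\per(A_S)$ satisfy $N\in\cu_N$. Then $N$ is
a direct summand of $Q_S$ for some $Q\in\per(A)$.
\end{lemma}
\begin{proof}
Let $B=S\ten_RS$, which need not be noetherian, and let $I$ be the kernel of the
multiplication $B\to S$. Let $N_1$ and $N_2$ be the base changes of $N$ along the
two maps $S\to B$, and put $F=\RHom_{A_B}(N_2,N_1)$. By adjunction
$H^0(F)=\Hom(N,N\ten_RS)$, where $N\ten_RS$ is the base change of the restriction
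of $N$ to $A$. The map
\[H^0(F)\longrightarrow H^0(F\lten_BS)=\End(N)\]
is induced by the counit $\varepsilon\colon N\ten_RS\to N$.

We claim that this map is surjective. The complex $F$ lies in the thick
subcategory of $\cd(B)$ generated by $A_B$. So it is pseudo-coherent, that is,
quasi-isomorphic to a bounded above complex of finitely generated free modules.
Let $F'$ be its localisation at $1+I$. The highest non-zero cohomology module of
$F'$ is finitely generated, and $F'\lten_BS=\RHom(N,N)$ has no positive
cohomology. By Nakayama's lemma $F'$ has none either. So $H^0(F')\to\End(N)$ is
surjective. The elements of $1+I$ act as the identity on $\End(N)$, and the claim
follows.

Thus $\varepsilon$ has a section. A semi-free resolution of $N$ over $A$ is a
filtered union of finitely generated semi-free submodules $Q$. As $N$ is perfect
over $A_S$, the section factors through some $Q_S$.
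\end{proof}

\begin{theorem}\label{t:KS}
\begin{itemize}
\item[(a)] Suppose that $\per(A)$ is Krull--Schmidt. Then restricting
$(\cu_M,\cv_M)$ to $\Dfl(A)$, and taking the simple objects of the heart, give
bijections from equivalence classes of silting objects to bounded $t$-structures
on $\Dfl(A)$ with length heart, and to isomorphism classes of simple-minded
collections in $\Dfl(A)$.
\item[(b)] The following are equivalent.
\begin{itemize}
\item[(i)] $R$ is a finite product of henselian local rings.
\item[(ii)] The conclusion of (a) holds for all Noether dg $R$-algebras.
\item[(iii)] Over every commutative Noether $R$-algebra $\Lambda$, each bounded
$t$-structure on $\Dfl(\Lambda)$ with length heart comes from a silting object.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $Q\in\per(A)$ be indecomposable. Then $\End(Q)$ is a local Noether
algebra, so its support contains exactly one maximal ideal $\fm$. The ring
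$\End(Q)\ten_R\hR_\fm$ is again local, and $Q$ vanishes at all other maximal
ideals. Applying this to the summands of $A$, we see that $\Dfl(A)$ is the direct
sum of finitely many categories $\Dfl(A_\fm)$. In particular its Grothendieck
group has finite rank, so length hearts correspond to simple-minded collections.
Such a collection is a union of collections $\cx_\fm$ in the $\Dfl(A_\fm)$.

Let $N^\fm$ be a silting object over $\hR_\fm$ with simple objects $\cx_\fm$. By
Lemma~\ref{l:summand} it is a summand of a finite sum
$\bigoplus_j(Q_j)_{\hR_\fm}$ with $Q_j\in\per(A)$ indecomposable and
$(Q_j)_\fm\neq0$. The terms have local endomorphism rings, so $N^\fm$ is
isomorphic to the sum of some of them. Let $M$ be the direct sum of the
corresponding $Q_j$, taken over all $\fm$. Then $M_{\hR_\fm}\cong N^\fm$ for all
$\fm$. By Lemma~\ref{l:fibre} $M$ is silting, and it has the required simple
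objects. It is unique up to equivalence by Lemma~\ref{l:detect}.

(b) Module-finite algebras over a henselian local ring are semiperfect. So (i)
implies that $\per(A)$ is Krull--Schmidt, and (ii) follows from (a). Clearly (ii)
implies (iii).

Assume (iii), and let $\Lambda$ be a connected commutative Noether $R$-algebra.
If $M$ is silting, then for each prime $\fp$ of $\Lambda$ the complex
$M\lten_\Lambda k(\fp)$ is silting over a field, so it is concentrated in one
degree. This degree is locally constant, hence constant. So the $t$-structure of
$M$ is a shift of the standard one. If $\Lambda$ had two maximal ideals, then
shifting the standard $t$-structure on just one summand of
$\Dfl(\Lambda)=\bigoplus_\fm\Dfl(\Lambda_\fm)$ would contradict (iii). Thus every
module-finite commutative $R$-algebra is a product of local rings. This is (i),
by the standard characterisation of henselian rings \cite[Tag 04GG]{St}.
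\end{proof}

\section{Mutations and partial orders}\label{s:mutation}

Following \cite[Section 7]{KY}, we order $t$-structures by inclusion of the aisles
and co-$t$-structures by inclusion of the classes $\cc_{\leq0}$. For families,
put $(\cx_\fp)\geq(\cx'_\fp)$ if $\Hom(X',\Sigma^iX)=0$ for all $\fp$, all
$X\in\cx_\fp$, $X'\in\cx'_\fp$ and all $i<0$.

\begin{theorem}
The bijections of Theorem~\ref{t:main} are isomorphisms of partially ordered
sets.
\end{theorem}
\begin{proof}
For co-$t$-structures this follows from $\cc_{\leq0}=\cu_M\cap\per(A)$. If $M\geq
N$, then $\phi_{31}(M)\geq\phi_{31}(N)$. This implies, by localising, that
$\cx_\fp(N)\subseteq\cu_{M_\fp}$ for all $\fp$. By Lemma~\ref{l:detect} the last
condition means $(\cx_\fp(M))\geq(\cx_\fp(N))$. By Lemma~\ref{l:compare} it
implies $M_\fp\geq N_\fp$ for all $\fp$, and hence $M\geq N$.
\end{proof}

Without the Krull--Schmidt property it is natural to mutate at arbitrary
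summands. Let $M=M'\oplus M''$ be silting. Choose a triangle $M'\to E\to
M^*\to\Sigma M'$ whose first map is a left $\add M''$-approximation. The
\emph{left mutation} $\mu^+(M)=M^*\oplus M''$ is silting \cite[Theorem 2.31]{AI}.
In $\ch_M$ there is a torsion pair $(\ct,\cf)$, where $\ct$ consists of the
quotients of powers of $H^0_M(M'')$ and $\cf=\{Y\mid\Hom(M'',Y)=0\}$.

\begin{proposition}\label{p:mutation}
The $t$-structure $\phi_{31}(\mu^+(M))$ is the tilt \cite{HRS} of $\phi_{31}(M)$
at $(\ct,\cf)$: its aisle consists of the $Y\in\cu_M\cap\cd^b(A)$ with
$H^0_M(Y)\in\ct$.
\end{proposition}
\begin{proof}
The argument is that of \cite[Section 7.5]{KY}. By the long exact sequence,
$Y\in\cu_{\mu^+(M)}$ if and only if $Y\in\cu_M$ and $\Hom(E,Y)\to\Hom(M',Y)$ is
surjective. Identify $\add M$ with the projective objects of $\ch_M$.
Surjectivity then says that every map $M'\to H^0_M(Y)$ factors through $\add
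M''$. This holds if and only if $H^0_M(Y)\in\ct$.
\end{proof}

Approximations localise. So $\cx_\fp(\mu^+(M))$ is the set of simple objects of
the heart in $\Dfl(A_\fp)$ obtained by tilting at the extension closure of
$\{X\in\cx_\fp(M)\mid\Hom(M''_\fp,X)=0\}$.

\section{Two concrete examples}

The lattice condition cannot be omitted from Definition~\ref{d:family}. For
$A=R=\Z$, the collections $\{\Z/p\}$ at the closed points and $\{\Sigma^2\Q\}$ at
the generic point satisfy the positivity condition with $P=\Z$, but they do not
come from a silting object. The two examples below concern the other hypotheses.

\subsection{Being silting is not a local property of a $t$-structure}
\label{ss:ex1}
Let $R=\Z$ and $B=\{(a,b)\in\Z^2\mid a\equiv b\text{ modulo }6\}$. Let $B_1=\Z$
be the $B$-module given by the first projection, and put
$\Lambda=\End_B(B\oplus B_1)$. We identify $\proj\Lambda$ with $\add(B\oplus
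B_1)$. The map $B_1\to B$, $1\mapsto(6,0)$, is a left $\add B$-approximation. If
$B_2$ denotes its cone, then $N=B\oplus B_2$ is silting. Let $e\in\Lambda$ be the
idempotent belonging to $B$. Then $\Lambda/\Lambda e\Lambda=\Z/6$, and by
Proposition~\ref{p:mutation} $\phi_{31}(N)$ is the tilt of the standard
$t$-structure at the torsion-free class $\mod\Z/6$.

Let $t$ be the tilt at the smaller torsion-free class $\mod\Z/3$. Over $\Z[1/3]$
it becomes the $t$-structure of $\Lambda$, and over $\Z[1/2]$ that of $N$. In
particular its heart is noetherian, and it induces a length heart in every
$\Dfl(\Lambda_\fp)$.

Nevertheless $t$ is not positive, so it does not come from a silting object. The
algebra $\Lambda_\Q$ is Morita equivalent to $\Q\times\Q$, and in its
Grothendieck group $B$, $B_1$ and $B_2$ have classes $(1,1)$, $(1,0)$ and
$(0,1)$. Suppose that $t$ is positive with respect to $P$, and let $(r_1,r_2)$ be
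the class of $P_\Q$. Over the $2$-adic integers $[P]$ is a positive combination
of $[B]$ and $[B_1]$, so $r_1>r_2$. Over the $3$-adic integers it is a positive
combination of $[B]$ and $[B_2]$, so $r_1<r_2$. This is a contradiction.

\subsection{Semiperfect algebras}\label{ss:ex2}
This example is a twisted form of one of the algebras which Dugas \cite{D} has
shown, using spherical twists, not to be silting connected. Let $R=\Z_{(5)}$ and
let $\Lambda$ be the $R$-algebra with quiver
\[0\rightrightarrows1\rightrightarrows2\rightrightarrows3,\]
where each pair of arrows is labelled $x,y$, and with relations $xy=yx$ and
$x^2+y^2=0$. It is semiperfect, since $e_j\Lambda e_j=R$ for each vertex $j$.

The completion $\hR$ contains a square root $i$ of $-1$. In terms of $u=x+iy$ and
$v=x-iy$ the relations become $uv=vu=0$. Let $E$ be the representation with $\hR$
at each vertex, on which $u$ acts as $1$ and $v$ as $0$. It has the projective
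resolution
\[0\to P_3\xrightarrow{v}P_2\xrightarrow{u}P_1\xrightarrow{v}P_0\to E\to0.\]
Applying $\Hom(?,\Lambda_{\hR})$ gives the analogous resolution over the opposite
algebra, so $\RHom(E,\Lambda_{\hR})\cong\Sigma^{-3}\hR^4$. For $\bar E=E/5E$ the
same resolutions show that $\Ext^*(\bar E,\bar E)$ is one-dimensional in degrees
$0$ and $3$ and zero otherwise, and that the derived Nakayama functor takes $\bar
E$ to $\Sigma^3\bar E$. Thus $\bar E$ is $3$-spherical.

Let $W$ be the cone of the evaluation map $\Sigma^{-3}E^4\to\Lambda_{\hR}$. Its
reduction modulo $5$ is the image of the free module under the twist along $\bar
E$, which is an auto-equivalence \cite[Proposition 2.10]{ST}. So $W$ is silting
by Lemma~\ref{l:fibre}, and its simple objects form a simple-minded collection in
$\Dfl(\Lambda)$.

Suppose that this collection comes from a silting object $M$ over $R$. Then
$M_{\hR}\sim W$. As $H^2(W)=E^4$, the modules $H^2(M)\ten_R\hR$ and $E$ have the
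same annihilator. By flatness this ideal is extended from $\Lambda$. Since it
contains $v$, some non-zero combination $ax+by$ of the arrows from $0$ to $1$,
with $a,b\in R$, annihilates $E$. But this element acts as $(a-ib)/2$, which is
not zero. Hence the conclusion of Theorem~\ref{t:KS} (a) fails for the
semiperfect algebra $\Lambda$.

\end{document}
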